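\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\title{A short proof of the dichotomy\\ for countable unions of $F_\sigma$ rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\unmarkednote}[1]{{\renewcommand{\thefootnote}{}\footnotetext{#1}}}
\newcommand{\Ana}{{\it\Sigma}^{1}_{1}}
\newcommand{\Ca}{{\it\Pi}^{1}_{1}}
\newcommand{\Borel}{{\it\Delta}^{1}_{1}}
\newcommand{\Rec}{({\bf\Sigma}^{0}_{2}\times{\bf\Sigma}^{0}_{2})_\sigma}
\newcommand{\Recxi}{({\bf\Sigma}^{0}_{\xi}\times{\bf\Sigma}^{0}_{\xi})_\sigma}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Example}{(\XX^0_2,\XX^1_2,\AAA^0_2,\AAA^1_2)}
\newcommand{\qed}{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

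\begin{document}

\maketitle

\unmarkednote{{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05}
\unmarkednote{{\it Keywords and phrases.} Analytic set, dichotomy, effective descriptive set theory, rectangle, separation}

\noindent{\bf Abstract.} Lecomte found a minimum pair of analytic sets not separable by a countable
union of $F_\sigma$ rectangles, and proved an effective form of the resulting dichotomy. We obtain
both statements from one elementary construction. We need neither Louveau's theory of separating
families, nor the Gandy-Harrington topology, nor a dichotomy for dihypergraphs.

\section{Introduction}

Our classical notation is that of [K], and our effective notation is that of [M]. This note is about
a separation problem in the plane which comes from the theory of definable colorings.\bigskip

\noindent{\bf Notation.} We write $\Delta(X)$ for the diagonal of $X^2$, and $\Pi_0,\Pi_1$ for the
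projections of a product onto its factors. A set $S$ {\it separates} $A_0$ from $A_1$ if it contains
$A_0$ and misses $A_1$. The countable unions of rectangles with ${\bf\Sigma}^0_\xi$ sides form the
class $\Recxi$. For $\xi=2$, these are just the countable unions of closed rectangles. Finally,
$$(X',Y',A'_0,A'_1)\leq(X,Y,A_0,A_1)$$
means that there are continuous maps $f:X'\to X$ and $g:Y'\to Y$ such that $f\times g$ sends $A'_0$
into $A_0$ and $A'_1$ into $A_1$.\bigskip

Kechris, Solecki and Todor\v cevi\'c [K-S-T] found a minimum analytic graph with no Borel countable
coloring. Lecomte [L1] turned this into a test for separation by countable unions of Borel
rectangles. In [L2] he conjectured that, for each countable $\xi\geq 1$, there is a $\leq$-minimum
pair of disjoint analytic sets not separable by a $\Recxi$ set. The case $\xi=1$ is easy, and the
cases $\xi\geq 3$ are listed as open in [G-L-T-Z]. The case $\xi=2$ is the main result of [L2], where
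the following example is introduced.\bigskip

\noindent{\bf Notation.} Call $s\in 3^{<\omega}$ {\it suitable} if it is empty or ends with the digit
$2$. Let $\DD$ be the set of elements of $3^\omega$ in which $2$ occurs infinitely often. Any other
element of $3^\omega$ is uniquely of the form $s\varepsilon\beta$, with $s$ suitable,
$\varepsilon\in 2$ and $\beta\in 2^\omega$. For $\varepsilon\in 2$, put
$$\XX^\varepsilon_2:=\DD\cup\{s\varepsilon\beta\mid s\mbox{ suitable},\ \beta\in 2^\omega\},$$
and put
$$\AAA^0_2:=\Delta(\DD),\qquad
\AAA^1_2:=\{(s0\alpha,s1\beta)\mid s\mbox{ suitable},\ \alpha,\beta\in 2^\omega\}.$$
The sets $\XX^0_2$, $\XX^1_2$ and $\DD=\XX^0_2\cap\XX^1_2$ are dense $G_\delta$ subsets of
$3^\omega$, hence $0$-dimensional Polish spaces. In $\XX^0_2\times\XX^1_2$, the set $\AAA^0_2$ is
closed, and $\AAA^1_2$ is an $F_\sigma$ set disjoint from it.

\begin{thm}[Lecomte]\label{classical}
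If $A_0,A_1$ are disjoint analytic subsets of a product $X\times Y$ of Polish spaces, then exactly one
of the following is true:\smallskip

\noindent (a) some $\Rec$ set separates $A_0$ from $A_1$,\smallskip

\noindent (b) $\Example\leq(X,Y,A_0,A_1)$.
\end{thm}

The full result, Theorem 1.5 of [L2], is effective. It involves Louveau's topology $T_2$, which has
the closed $\Ana$ sets as a basis.

\begin{thm}[Lecomte]\label{main}
If $A_0,A_1$ are disjoint $\Ana$ subsets of a product $X\times Y$ of recursively presented Polish
spaces, then these five statements are equivalent:\smallskip

\noindent (a) no $\Rec$ set separates $A_0$ from $A_1$,\smallskip

\noindent (b) no set in $\Borel\cap\Rec$ separates $A_0$ from $A_1$,\smallskip

\noindent (c) no $T_2\times T_2$-open set separates $A_0$ from $A_1$,\smallskip

\noindent (d) $A_0$ meets $\overline{A_1}^{T_2\times T_2}$,\smallskip

\noindent (e) $\Example\leq(X,Y,A_0,A_1)$.
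\end{thm}

We know of two earlier approaches.\bigskip

\noindent - In [L2] (see also [L-Z]), the equivalence of (a)-(d) comes first. It is obtained, at every
recursive level, from Louveau's separation theorem [Lo1] and his theory of regular and separating
families [Lo2]. The variants in [Za] and [L3] rely on the same argument. The maps in (e) are then built
with the Gandy-Harrington topology, by a recursion on five families of objects subject to nine
conditions.\bigskip

\noindent - Carroy, Miller and Soukup [C-M-S] gave a classical proof of Theorem \ref{classical}, and
generalized it considerably. They prove a dichotomy for box-open infinite-dimensional dihypergraphs,
study the associated partial compactifications of the Baire space, and translate the separation problem
into a coloring problem for such a dihypergraph. This accounts for the equivalence of (a) and (e), but
not for (b)-(d).\bigskip

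Our proof is built around the following notion.

\begin{defi}
Let $A_0,A_1\subseteq X\times Y$.\smallskip

\noindent (1) A set $M\subseteq X\times Y$ is {\bf large} if the rectangle
$\overline{\Pi_0[M]}\times\overline{\Pi_1[M]}$ meets $A_1$.\smallskip

\noindent (2) A {\bf witness} is a continuous map $p$ from a nonempty Polish space $Z$ into $A_0$ such
that $p[U]$ is large for every nonempty open set $U\subseteq Z$.
\end{defi}

Supersets of large sets are large, so (2) only has to be checked on a basis of $Z$.

Any witness gives the maps in (e), through a single family of open sets subject to two conditions
(Lemma \ref{construction}). For Theorem \ref{main}, we remove from $A_0$ the $\Borel$-coded closed
rectangles missing $A_1$. The main observation is that, if anything is left, then {\it any}
representation of the remainder as the projection of a ${\it\Pi}^0_1$ set is already a witness
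(Proposition \ref{effective}). So no change of topology is needed, and the equivalence of (a)-(d)
becomes a by-product instead of a prerequisite. This is specific to $\xi=2$. For Theorem
\ref{classical} a witness is even easier to find, and Section 3 contains a complete classical proof
which can be read without Section 2.

Several ingredients are borrowed. Lemma \ref{baire} and its proof are from [L2], and the remainder just
mentioned is the set $A_0\cap\overline{A_1}^{T_2\times T_2}$ used there. Discarding the $\Borel$-coded
small sets is a standard effective device (see for instance [H-K-L]), and so is Lemma \ref{cover},
which is the argument behind the first level of Louveau's theorem. Discarding the small open sets of a
parametrizing space is a classical idea, used in [S] and [C-M-S]. Defining the maps first on a copy of
the Baire space, and then extending them by limits, is also done in [C-M-S]. What we dispense with in
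that proof is the dihypergraph, the translations to and from it, and the study of the
compactifications.

\section{Some effective facts}

Besides the usual closure properties of $\Ana$ and $\Ca$, we use three textbook facts (see Sections 4B
and 4D of [M], and 3.3.1 in [H-K-L] for this form of the last one). Subscripts denote sections, and
$X$ is a recursively presented Polish space.\bigskip

\noindent (F1) {\it Number uniformization.} Each $\Ca$ set $P\subseteq\omega\times X$ has a $\Ca$
subset $P^*$ such that every point of $\bigcup_nP_n$ lies in exactly one $P^*_n$.\smallskip

\noindent (F2) {\it Separation.} If $H\subseteq I\subseteq\omega$, with $H\in\Ana$ and $I\in\Ca$, then
$H\subseteq J\subseteq I$ for some $J\in\Borel$.\smallskip

\noindent (F3) {\it Coding.} There are sets $W\subseteq\omega$ and $C\subseteq W\times\omega$ such that
$W$, $C$ and $(W\times\omega)\setminus C$ are $\Ca$, and the sets $C_n$, for $n\in W$, are exactly the
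$\Borel$ subsets of $\omega$.

\begin{lem}\label{cover}
Let $A\subseteq X$ be $\Ana$, and let $I\subseteq\omega$ and $P\subseteq\omega\times X$ be $\Ca$. If
$A\subseteq\bigcup_{n\in I}P_n$, then $A\subseteq\bigcup_{n\in J}P_n$ for some $\Borel$ set
$J\subseteq I$.
\end{lem}

\noindent{\bf Proof.} Apply (F1) to $P\cap(I\times X)$ to get $P^*$, and let $H\subseteq I$ be the set
of $n$ such that $P^*_n$ meets $A$. Then $H$ is $\Ana$, because
$$n\in H\ \Leftrightarrow\ \exists x\in A\ \ \forall m\neq n\ \ x\notin P^*_m.$$
As $A\subseteq\bigcup_{n\in H}P_n$, the set $J$ given by (F2) works.\qed

\begin{prop}\label{effective}
Let $X,Y,A_0,A_1$ be as in Theorem \ref{main}. Then at least one of the following is true:\smallskip

\noindent (a) $A_0$ is separated from $A_1$ by a $\Borel$ set which is a countable union of rectangles
with closed $\Borel$ sides,\smallskip

\noindent (b) there is a witness.
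\end{prop}

\noindent{\bf Proof.} Let $O_{2i}:=N(i,X)\times Y$ and $O_{2i+1}:=X\times N(i,Y)$, where $N(i,\cdot)$
is the $i$-th basic open set. For $n\in W$, put
$$R_n:=(X\times Y)\setminus\bigcup_{k\in C_n}O_k.$$
This is a rectangle with closed $\Borel$ sides. By (F3), the two relations
$$n\in W\wedge z\in R_n\qquad\mbox{and}\qquad n\in W\wedge z\notin R_n\eqno(*)$$
are $\Ca$. By the second one, $I:=\{n\in W\mid R_n\cap A_1=\emptyset\}$ is $\Ca$. By the first one,
$$K:=A_0\setminus\bigcup_{n\in I}R_n$$
is therefore $\Ana$.\bigskip

\noindent{\bf Case 1.} $K=\emptyset$.\medskip

Lemma \ref{cover} gives a $\Borel$ set $J\subseteq I$ such that $S:=\bigcup_{n\in J}R_n$ contains
$A_0$. The set $S$ misses $A_1$, and by $(*)$ both $S$ and its complement are $\Ca$. So (a)
holds.\bigskip

\noindent{\bf Case 2.} $K\neq\emptyset$.\medskip

\noindent{\bf Claim.} {\it Every nonempty $\Ana$ set $M\subseteq K$ is large.}\medskip

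The set $E:=\{k\in\omega\mid O_k\cap M=\emptyset\}$ is $\Ca$, and $\bigcup_{k\in E}O_k$ is the
complement of $\overline{\Pi_0[M]}\times\overline{\Pi_1[M]}$. If $M$ is not large, then this union
contains $A_1$. Lemma \ref{cover} then gives $n\in W$ with $C_n\subseteq E$ and
$A_1\subseteq\bigcup_{k\in C_n}O_k$. Thus $M\subseteq R_n$ and $n\in I$, which is impossible since
$\emptyset\neq M\subseteq K$.\hfill$\diamond$\bigskip

Being $\Ana$, the set $K$ is the image of a ${\it\Pi}^0_1$ set
$Z\subseteq X\times Y\times\omega^\omega$ under the projection $p:Z\to X\times Y$. If a basic open set
$V$ meets $Z$, then $p[Z\cap V]$ is a nonempty $\Ana$ subset of $K$, and so it is large. Hence $p$ is a
witness.\qed

\section{The case $\xi=2$}

\begin{lem}\label{baire}
If $\Example\leq(X,Y,A_0,A_1)$, then no $\Rec$ set separates $A_0$ from $A_1$.
\end{lem}

\noindent{\bf Proof.} Otherwise, taking preimages, we find closed sets
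$F^\varepsilon_n\subseteq\XX^\varepsilon_2$ such that $\bigcup_nF^0_n\times F^1_n$ separates $\AAA^0_2$
from $\AAA^1_2$. The sets $F^0_n\cap F^1_n$ are closed in $\DD$ and cover it. By Baire's theorem one of
them contains a set $N_s\cap\DD$, and we may extend $s$ to make it suitable. As $\DD$ is dense, the
point $(s0^\infty,s1^\infty)$ of $\AAA^1_2$ lies in the corresponding rectangle $F^0_n\times F^1_n$, a
contradiction.\qed

\begin{lem}\label{construction}
Let $X,Y$ be Polish spaces and $A_0,A_1\subseteq X\times Y$. If there is a witness, then
$\Example\leq(X,Y,A_0,A_1)$.
\end{lem}

\noindent{\bf Proof.} Let $p=(p_0,p_1):Z\to A_0$ be a witness, and fix complete compatible metrics on
$X$, $Y$ and $Z$. Each nonempty suitable sequence is uniquely of the form $sv2$, with $s$ suitable and
$v\in 2^{<\omega}$. We attach to each suitable $s$ a nonempty open set $U_s\subseteq Z$ and a pair
$(a^0_s,a^1_s)\in A_1$, in such a way that, for all $v\in 2^{<\omega}$,
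$$\begin{array}{l}
(1)\ \ \overline{U_{sv2}}\subseteq U_s\mbox{ and }\mbox{diam}(U_{sv2})\leq 2^{-|s|},\\[3pt]
(2)\ \ p_\varepsilon[U_{sv2}]\subseteq B(a^\varepsilon_s,2^{-|v|})
\mbox{ if the first digit of }v\mbox{ is }\varepsilon.
\end{array}$$

\noindent$\bullet$ Start with $U_\emptyset:=Z$. Given $U_s$, use the largeness of $p[U_s]$ to pick
$$(a^0_s,a^1_s)\in A_1\cap\big(\overline{p_0[U_s]}\times\overline{p_1[U_s]}\big).$$
If $v$ begins with $\varepsilon$, then the open set
$U_s\cap p_\varepsilon^{-1}\big(B(a^\varepsilon_s,2^{-|v|})\big)$ is nonempty, and we let $U_{sv2}$ be a
small enough open ball inside it. If $v$ is empty, we take a small enough open ball inside
$U_s$.\bigskip

\noindent$\bullet$ Each $\alpha\in\DD$ has infinitely many suitable initial segments $s$. By (1), the
corresponding sets $U_s$ have exactly one common point $h(\alpha)$, and $h:\DD\to Z$ is continuous.
Define $f_0:\XX^0_2\to X$ and $f_1:\XX^1_2\to Y$ by
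$$f_\varepsilon(\alpha):=p_\varepsilon\big(h(\alpha)\big)\ \mbox{ for }\alpha\in\DD,\qquad
f_\varepsilon(s\varepsilon\beta):=a^\varepsilon_s\ \mbox{ for }s\mbox{ suitable and }\beta\in 2^\omega.$$
Then $f_0\times f_1$ sends $(\alpha,\alpha)\in\AAA^0_2$ to $p\big(h(\alpha)\big)\in A_0$, and it sends
$(s0\alpha,s1\beta)\in\AAA^1_2$ to $(a^0_s,a^1_s)\in A_1$.\bigskip

\noindent$\bullet$ Only continuity is left. For each $\gamma\in\XX^\varepsilon_2$ we have
$$f_\varepsilon(\gamma)=\lim_{\alpha\to\gamma,\ \alpha\in\DD}f_\varepsilon(\alpha).\eqno(**)$$
For $\gamma\in\DD$, this is the continuity of $p_\varepsilon\circ h$. Now let
$\gamma=s\varepsilon\beta$, and suppose that $\alpha\in\DD$ agrees with $\gamma$ on the first $|s|+n$
digits, where $n\geq 1$. Then $\alpha$ extends $sv2$ for some $v\in 2^{<\omega}$ which begins with
$\varepsilon$ and has length at least $n$. So $h(\alpha)\in U_{sv2}$, and by (2) the point
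$f_\varepsilon(\alpha)$ is within $2^{-n}$ of $a^\varepsilon_s=f_\varepsilon(\gamma)$. This proves
$(**)$.

As $\DD$ is dense, $(**)$ gives $f_\varepsilon[O]\subseteq\overline{f_\varepsilon[O\cap\DD]}$ for each
open set $O\subseteq\XX^\varepsilon_2$. By $(**)$ again, the set on the right lies in any prescribed
ball around $f_\varepsilon(\gamma)$ once $O$ is a small enough neighborhood of $\gamma$. So
$f_\varepsilon$ is continuous.\qed\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} Lemma \ref{baire} says that (e) implies (a). Clearly (a)
implies (b). It also implies (c): there are only countably many $\Ana$ sets, so every
$T_2\times T_2$-open set is a countable union of closed rectangles. Statements (c) and (d) are
equivalent by the definition of the closure. Finally, a set as in Proposition \ref{effective}.(a) is in
$\Borel\cap\Rec$ and is $T_2\times T_2$-open. So if (b) or (c) holds, then there is a witness, and
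Lemma \ref{construction} gives (e).\qed\bigskip

Theorem \ref{classical} follows by relativization. Here is a direct argument, in which $A_1$ may be an
arbitrary set.\bigskip

\noindent{\bf Proof of Theorem \ref{classical}.} By Lemmas \ref{baire} and \ref{construction}, it is
enough to find a witness when (a) fails. Let $\cal I$ be the $\sigma$-ideal generated by the closed
rectangles missing $A_1$. Then $A_0\notin{\cal I}$, and every set outside $\cal I$ is large. Take a
continuous surjection $p:\omega^\omega\to A_0$, and put
$$G:=\bigcup\{N_t\mid t\in\omega^{<\omega},\ p[N_t]\in{\cal I}\},\qquad Z:=\omega^\omega\setminus G.$$
As $p[G]\in{\cal I}$, the closed set $Z$ is nonempty. If $N_t$ meets $Z$, then $p[N_t]\notin{\cal I}$,
so that $p[N_t\cap Z]\notin{\cal I}$. Hence the restriction of $p$ to $Z$ is a witness.\qed

\section{References}

\noindent [C-M-S]\ \ R. Carroy, B. D. Miller and D. T. Soukup, The open dihypergraph dichotomy and the
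second level of the Borel hierarchy, in {\it Trends in set theory, Contemp. Math.} 752 (2020);
arXiv:1803.03205

\noindent [G-L-T-Z]\ \ N. Greenberg, D. Lecomte, D. Turetsky and M. Zelen\'y, Topology, forcing, and
graph colourings, arXiv:2604.05554

\noindent [H-K-L]\ \ L. A. Harrington, A. S. Kechris and A. Louveau, A Glimm-Effros dichotomy for Borel
equivalence relations, {\it J. Amer. Math. Soc.} 3 (1990), 903-928

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers,
{\it Adv. Math.} 141 (1999), 1-44

\noindent [L1]\ \ D. Lecomte, On minimal non potentially closed subsets of the plane,
{\it Topology Appl.} 154 (2007), 241-262

\noindent [L2]\ \ D. Lecomte, Baire class one colorings and a dichotomy for countable unions of
$F_\sigma$ rectangles, arXiv:1004.2172

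\noindent [L3]\ \ D. Lecomte, A separation result for countable unions of Borel rectangles,
arXiv:1708.00642

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Baire-class $\xi$ colorings: the first three levels,
{\it Trans. Amer. Math. Soc.} 366 (2014), 2345-2373

\noindent [Lo1]\ \ A. Louveau, A separation theorem for $\Ana$ sets, {\it Trans. Amer. Math. Soc.} 260
(1980), 363-378

\noindent [Lo2]\ \ A. Louveau, Ensembles analytiques et bor\'eliens dans les espaces produit,
{\it Ast\'erisque} 78 (1980)

\noindent [M]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\noindent [S]\ \ S. Solecki, Covering analytic sets by families of closed sets,
{\it J. Symbolic Logic} 59 (1994), 1022-1031

\noindent [Za]\ \ R. Zamora, Separation of analytic sets by rectangles of low complexity,
arXiv:1406.4023

\end{document}
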